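\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\St}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\nm}[1]{\lVert#1\rVert}

\begin{document}

\title{Global dynamics of large sessile drops with moving contact points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-dimensional drop of Stokes fluid that moves on a flat wall under surface tension, with Navier slip and an acute Young angle at its two moving contact points. The known global existence theorems for such problems start near equilibrium. We prove one with no smallness assumption on the initial drop. The data range over a cone of shapes parametrized by positive measures on the line. It contains all acute circular caps, arbitrarily long and thin drops, and chains of humps joined by arbitrarily thin necks. If the slip length exceeds a threshold determined by the initial drop, there is a global solution with finite dissipation. Its free surface is an analytic graph at all times, never touches the wall between the contact points, and converges exponentially to an equilibrium cap. The proof rests on a maximum principle: in conformal coordinates, the force exerted by the wall acts on the measure as the generator of a jump process.
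\end{abstract}

\maketitle

\section{Problem formulation}

A planar drop of viscous incompressible fluid lies on the wall $\{y=0\}$ and is driven by its surface tension. We identify points and vectors with complex numbers $z=x+iy$. At time $t\ge0$ the fluid wets a segment $\Sigma_b(t)=(L(t),R(t))\times\{0\}$. It fills the region $\Omega(t)$ between this segment and a graph $\Sigma(t)$, the free surface. We write $n$ for the outer normal of $\Sigma$, $T$ for a unit tangent, and $\mathcal H$ for the curvature, which is positive for a convex drop.

We choose units in which the surface tension is $1$ and the viscosity is $1/2$. With $e=e(u)=\frac12(\nabla u+\nabla u^{\mathsf T})$, the velocity $u$ and pressure $P$ solve
\begin{equation}\label{system}
\begin{cases}
\dv(e-PI)=0,\quad \dv u=0&\text{in }\Omega(t),\\
(e-PI)n=-\mathcal Hn&\text{on }\Sigma(t),\\
u_2=0,\quad e_{12}=\beta u_1&\text{on }\Sigma_b(t),\\
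\Sigma(t)\text{ moves with normal velocity }u\cdot n,\\
\Sigma(t)\text{ meets the wall at the angle }\theta .
\end{cases}
\end{equation}
Here $\beta\ge0$ is the friction coefficient, so the slip length is $1/(2\beta)$. The Young angle $\theta\in(0,\pi/2)$ is measured inside the fluid, and we put $\gamma=\cos\theta$. This is the droplet problem of Tice and Wu \cite{TW}, with their restriction on the angle, in the case of no gravity and no friction concentrated at the contact points.

\subsection{Background and model discussion}

Huh and Scriven \cite{HS} found that the dissipation is infinite when a contact point slides over a no-slip wall. The standard remedy is the Navier condition together with a law for the angle. This may be Young's law, as in \eqref{system}, or the relaxation law of Ren and E \cite{RE}.

The global existence theory for these models is perturbative. For the Ren--E law, Guo and Tice proved the stability of equilibria in a vessel \cite{GT1,GT2}, and Zheng and Tice supplied the local theory for Stokes flow \cite{ZT}. Tice and Wu \cite{TW} proved the stability of sessile Stokes drops. Yang \cite{Y1,Y2} treated Navier--Stokes drops at any angle, and Guo, Tice and Yang \cite{GTY} obtained a priori decay estimates in three dimensions. For Young's law, Gnann, Kn\"upfer, Lam, Masmoudi and Sauer \cite{GKLMS} proved local well-posedness near a wedge of small angle. All of these results start close to a stationary state.

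The motions that the models are meant to describe, such as the spreading or retraction of a drop from the wrong angle, are far from stationary. We know of no theorem asserting that such a motion continues for all time, or that the drop does not tear in two. The energy bounds the length of the free surface, but it controls neither the slope nor the thickness. We address these questions when the slip length is large. Strong slip with negligible gravity occurs for polymer microdroplets, and the axisymmetric form of \eqref{system}, started from a cap with the wrong angle, is the model used for them in \cite{McG,Chan}.

We build on the complex-variable theory of drops without a wall. Hopper \cite{Hop} and Richardson \cite{Ric} found exact solutions given by rational conformal maps. Cummings, Howison and King \cite{CHK} and Crowdy \cite{Cro} explained them through an evolution law for moments and quadrature identities. When the wall exerts no tangential force, Lemma \ref{evolution} below is a form of that law. The shapes we use are halves of quadrature domains for positive measures on a line, whose geometry was studied by Gustafsson and Sakai \cite{GS}.

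\subsection{Energy-dissipation structure}

Smooth solutions conserve the area $M=|\Omega(t)|$ and satisfy $\frac{d}{dt}E+D=0$, where
\[
E=|\Sigma|-\gamma(R-L),\qquad D=\int_\Omega|e|^2+\beta\int_{\Sigma_b}u_1^2 .
\]

\subsection{Equilibrium}

The equilibria are the circular caps with angle $\theta$. Set
\[
W=\theta-\sin\theta\cos\theta,\qquad P_0=\sqrt{W/M},\qquad E_*=2\sqrt{WM}.
\]
The cap of area $M$ has radius $1/P_0$, pressure $P_0$ and energy $E_*$. Every set of finite perimeter and area $M$ in the half-plane has $E\ge E_*$, with equality only for these caps \cite[Theorem 19.21]{Mag}.

\subsection{Geometric reformulation}

Let $\St=\{\zeta=s+ir:0<r<\pi/2\}$. Given $x_0\in\R$ and a finite positive measure $\nu\ne0$ on $\R$, define
\begin{equation}\label{pick}
f(\zeta)=x_0+\int\tanh\frac{\zeta-\sigma}{2}\,d\nu(\sigma),\qquad\text{so that}\quad f'=K*\nu,\quad K(\zeta)=\frac1{1+\cosh\zeta}.
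\end{equation}
This function is holomorphic for $|\Im\zeta|<\pi$. We write
\[
w=f'|_\R,\qquad m=\pi w\,\nu,\qquad f(s+i\pi/2)=p(s)+ih(s).
\]
Then $p=x_0+\tanh*\,\nu$ and $h=\sech*\,\nu$. We have $|K(s+ir)|=(\cosh s+\cos r)^{-1}$ and $\Re K=(1+\cosh s\cos r)|K|^2$. For $0\le r\le\pi/2$ this gives
\begin{equation}\label{harnack}
\begin{gathered}
w(s)\cos r\le\Re f'(s+ir),\qquad |f'(s+ir)|\le2w(s),\\
w\le h\le2w,\qquad |w'|\le w,\qquad |h'|\le h,\qquad |p''|\le2p'.
\end{gathered}
\end{equation}
On an interval $I$ of length one we have $w\ge K(1)\nu(I)$, and hence
\begin{equation}\label{unit}
\nu(I)^2\le m(I),\qquad \int_I\frac{d\nu}{w}\le3 .
\end{equation}

Since $\Re f'>0$ on $\overline\St$, the map $f$ is injective there. It takes $\R$ onto the segment with endpoints $x_0\pm\nu(\R)$, and the upper edge of $\St$ onto an analytic graph. We call $\Omega=f(\St)$ a \emph{Pick drop}, because $f$ is a Pick function of $e^\zeta$. The domain determines $x_0$, and it determines $\nu$ up to a translation. Here are three families of examples.
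\begin{itemize}
\item The cap with angle $\pi\alpha/2$, $0<\alpha<1$, is given by $f=\tanh(\alpha\zeta/2)$. Its measure has the density $\frac1{2\pi}\sin(\pi\alpha)/(\cosh\alpha s+\cos\pi\alpha)$. A point mass gives a half-disc.
\item If $\nu=\sum_{j=1}^k\rho_j\delta_{jl}$ and $l\to\infty$, then $\Omega$ approaches a row of tangent half-discs with radii $\rho_j$.
\item Let $d\nu=\delta\rho(\delta s)\,ds$, where $\rho\ge0$ is any continuous function with compact support. Then $h(s/\delta)/\delta\to\pi\rho(s)$ as $\delta\to0$, while the width stays fixed.
\end{itemize}

A holomorphic function on $\{|\Im\zeta|<\pi/2\}$ is \emph{symmetric} if it is real on $\R$. Let $\B$ be the real Hilbert space of square-integrable symmetric functions, with $\langle g_1,g_2\rangle=\Re\int_\St g_1\bar g_2$. The Bergman kernel of the doubled strip is $K(\zeta-\bar\zeta_0)/2\pi$. Therefore
\begin{equation}\label{repr}
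\langle g,K(\cdot-\sigma)\rangle=\pi g(\sigma),\qquad\langle g,f'\rangle=\pi\int g\,d\nu,\qquad |\Omega|=\langle f',f'\rangle=m(\R).
\end{equation}

We identify functions on $\Omega$ with their pullbacks by $f$. A prime denotes $d/d\zeta$, $u_1(s)$ is the velocity at the wall point $f(s)$, and $n(s)=if'/|f'|$ is the normal at $f(s+i\pi/2)$. The symbol $\nm\cdot$ is the norm of $L^2(\Omega)$. By conformal invariance,
\begin{equation}\label{dpsi}
d_\psi(s):=\int_0^{\pi/2}|\p_r\psi(s+ir)|\,dr\quad\text{satisfies}\quad\nm{d_\psi}_{L^2(\R)}\le2\nm{\nabla\psi}.
\end{equation}

\section{Main results and discussion}

\subsection{Solutions with finite dissipation}

A \emph{global solution} of \eqref{system} is a family of Pick drops $\Omega(t)$, $t\ge0$, together with fields $(u,P)$, subject to the following conditions. The parameters $(x_0,\nu)$ are continuous in time, for the narrow topology on measures. The norms $\nm u$, $\nm{\nabla u}$ and $\nm P$ belong to $L^2_{\rm loc}[0,\infty)$. For almost every $t$ we have $\dv u=0$, $u_2=0$ on $\Sigma_b$, and
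\begin{equation}\label{weak}
\int_\Omega(e-PI):\nabla\varphi+\beta\int_{\Sigma_b}u_1\varphi_1+\int_\Sigma T\cdot\p_T\varphi=\gamma\big(\varphi_1(R,0)-\varphi_1(L,0)\big)
\end{equation}
for all $C^1$ fields $\varphi$ tangent to the wall. Finally, for all $\psi\in C^1(\R^2)$ and $0\le t_1<t_2$,
\begin{equation}\label{kin}
\int_{\Omega(t_2)}\psi-\int_{\Omega(t_1)}\psi=\int_{t_1}^{t_2}\int_{\Omega(t)}u\cdot\nabla\psi .
\end{equation}
If $\beta>0$, then \eqref{weak} forces $\int_{\Sigma_b}u_1=0$. If $\beta=0$, we impose this as a normalization.

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $0<\theta<\pi/2$. Let $\Omega_0$ be any Pick drop whose measure satisfies $\int e^{b|s|}d\nu_0<\infty$ for some $b>0$. There is $\beta_0=\beta_0(\theta,\Omega_0)>0$ such that for every $\beta\in[0,\beta_0]$ problem \eqref{system} has a global solution with $\Omega(0)=\Omega_0$. It has the following properties, with positive constants $C$ and $\alpha$ that depend only on $\theta$ and $\Omega_0$.
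\begin{enumerate}
\item For every $t\ge0$ the free surface is a real-analytic graph over $(L,R)$, and $C^{-1}\le R-L\le C$. Its height at $x$ is at least $C^{-1}\min(x-L,R-x)^\alpha$.
\item For almost every $t$, the fields $u$ and $P$ are smooth up to the boundary away from the contact points, and they satisfy the first three lines of \eqref{system} classically. The free surface is $C^1$ up to the contact points and meets the wall at the angle $\theta$.
\item For all $0\le t_1<t_2$ and all $t\ge0$,
\[
E(t_2)+\int_{t_1}^{t_2}D\le E(t_1),\qquad E(t)-E_*\le e^{-P_0t}\big(E(0)-E_*\big).
\]
There is an equilibrium cap $\Omega_\infty$ such that $|\Omega(t)\,\triangle\,\Omega_\infty|\le Ce^{-P_0t/4}$.
\end{enumerate}
\end{theorem}

We make three comments. First, the initial drop is not assumed to be near any equilibrium, and it satisfies no compatibility condition. Its energy may be arbitrarily large compared with $E_*$, its necks may be arbitrarily thin, and its contact angles may differ from $\theta$ or fail to exist. The theorem covers the spreading and the retraction of every acute cap. In that case scaling shows that the condition on $\beta$ asks the slip length to exceed a multiple of $\sqrt M$ that depends only on the two angles.

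Second, the drop never ruptures, overturns or develops a singularity between the contact points. Its energy decays at a rate that depends only on $\theta$ and $M$.

Third, the theorem complements the result of \cite{TW} and does not contain it. We do not prove uniqueness, and we do not treat gravity, the Ren--E law, small slip lengths, or initial shapes other than Pick drops.

The proof describes the action of the wall by one function $c$, the horizontal tension transmitted across the drop. In the exact problem $c=\gamma+\beta\int_L^xu_1$. We show that $m$ obeys a nonlinear Kolmogorov equation with two parts. The first is a drift that contracts the line whenever $\sup c<1$, and it prevents rupture. The second has the kernel
\[
\frac{c(s)\cosh(s-\sigma)-c'(s)\sinh(s-\sigma)}{\sinh^2(s-\sigma)},
\]
which is nonnegative when $|c'|\le c$. It is then the generator of a jump process, and it keeps $\nu$ positive.

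Two difficulties remain. To verify $|c'|\le c$ we need a pointwise bound for the slip velocity that does not degenerate with the geometry. We also have to construct solutions, although no local theory for large data is available to us. We do this by switching the tension off near the contact points, in a way that respects both the sign of the kernel and the energy balance. The approximate drops are then smooth and have right angles. The Young angle appears only in the limit.

Section \ref{sec:lin} derives the equation for $m$ and the maximum principle. Section \ref{sec:basic} contains the estimates for the shape, the slip velocity and the pressure. Section \ref{sec:approx} solves the approximate problem, and Section \ref{sec:limit} proves Theorem \ref{main}. The Korn and Poincar\'e inequalities that we need are in the appendix.

\section{Linear analysis}\label{sec:lin}

Call a Pick drop \emph{regular} if $\nu$ has compact support. The variable $Z=\tanh(\zeta/2)$ maps the doubled strip onto the unit disc $\mathbb D$, and
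\[
f=x_0+\int\frac{Z-Z_\sigma}{1-Z_\sigma Z}\,d\nu(\sigma),\qquad Z_\sigma=\tanh(\sigma/2).
\]
For a regular drop, $f$ is therefore holomorphic near $\overline{\mathbb D}$ and $f_Z\ne0$ there. The drop and its mirror image form a domain with analytic boundary, and $T$ is vertical at the contact points. Throughout this section the drop is regular, and $c\in H^1(\R)$ has compact support. We regard $c$ as a function on $\Sigma_b$.

\subsection{The Stokes problem with prescribed tension}

We seek $P\in L^2$ and a divergence-free $u\in H^1$, tangent to the wall, such that
\begin{equation}\label{stokes}
\int_\Omega(e-PI):\nabla\varphi+\int_\Sigma T\cdot\p_T\varphi=\int_{\Sigma_b}c\,\p_x\varphi_1
\end{equation}
for all smooth $\varphi$ tangent to the wall. The second term equals $\int_\Sigma\mathcal Hn\cdot\varphi$, and the right side equals $-\int_{\Sigma_b}\varphi_1\p_xc$. Both are bounded on $H^1$ and vanish on horizontal translations. By the Lax--Milgram lemma and the usual recovery of the pressure, there is a solution, and it is unique up to adding a constant to $u_1$.

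The reflected field solves the Stokes system in the doubled drop, with smooth traction and a force that has an $L^2$ density on a compact segment of the axis. The potential of such a force is continuous. Hence $u\in C(\overline\Omega)$, and $(u,P)$ is smooth up to $\overline\Sigma$.

\begin{lemma}\label{airy}
We have $u=\xi+v$, where $\xi$ is holomorphic, $v=\nabla A\in H^1$, and
\begin{equation}\label{airyeq}
\nabla v=e+PI,\quad\Re\xi_z=-P\ \text{ in }\Omega,\qquad v=n,\ A=0\ \text{ on }\Sigma,\qquad v_2=c\ \text{ on }\Sigma_b .
\end{equation}
\end{lemma}

\begin{proof}
The stress is symmetric and divergence-free, so it has an Airy function: $e-PI=\nabla^2A-\Delta A\,I$. Taking the trace gives $\Delta A=2P$, so $\nabla v=e+PI$. Thus $e(u-v)=-PI$, which says that $\xi=u-v$ is holomorphic with $\Re\xi_z=-P$.

Since $e-PI=-\operatorname{cof}\nabla v$, the first term of \eqref{stokes} is $-\oint(v_1\,d\varphi_2-v_2\,d\varphi_1)$, with the counterclockwise orientation. Hence
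\[
\int_\Sigma\big[(n_1-v_1)\,d\varphi_2-(n_2-v_2)\,d\varphi_1\big]+\int_{\Sigma_b}(v_2-c)\,d\varphi_1=0 .
\]
So $v_1-n_1$ is constant on $\Sigma$, and $v_2-n_2$ on $\Sigma$ and $v_2-c$ on $\Sigma_b$ equal one and the same constant. We remove these constants by adding a linear function to $A$. Then $\p_TA=0$ on $\Sigma$, and we may take $A=0$ there.
\end{proof}

\subsection{Evolution of the measure}

Define, for $\zeta\in\St$,
\[
k(\zeta)=\frac i\pi\int\frac{c(s)\,ds}{\sinh(\zeta-s)} .
\]
On $\R$ we have $\Re k=c$. On the upper edge $k=\pi^{-1}\sech*\,c$ is real and is an average of $c$. Thus $\Re k$ has zero normal derivative on the upper edge, and it minimizes the Dirichlet integral among extensions of $c$. Comparing it with the extension $c(s)$, and using the $C^{1/2}$ continuity of $c$, we get
\begin{equation}\label{kbound}
\nm{k'}_{L^2(\St)}+\nm{\Im k}_{L^\infty(\R)}\le C\nm{c'}_{L^2}.
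\end{equation}
Since $\Im\xi=-c$ on the wall, $X=\xi+ik$ extends to a symmetric function.

Let $\Theta$ be the symmetric function whose real part on the upper half of $\p\mathbb D$ is $(1-kn_2)/|f_Z|$. These data are smooth after even reflection, because $k$ and $n_2$ are both odd about the contact points. Put
\begin{equation}\label{fdot}
F=\Theta\sinh\zeta,\qquad \dot f=X+f'F=X+Zf_Z\Theta .
\end{equation}
Then $\dot f$ is symmetric and smooth on $\overline{\mathbb D}$. On $\Sigma$ it satisfies
\[
\dot f\cdot n=(\xi\cdot n+kn_2)+(1-kn_2)=u\cdot n .
\]
So $\p_tf=\dot f$ describes the motion of the drop with velocity $u$.

If $\Phi$ is symmetric, continuous up to the boundary and $O(e^{|s|})$, the residue theorem gives
\begin{equation}\label{schwarz}
\Phi'(s)=\frac1\pi\int\Im\Phi(\sigma+i\pi/2)\sech^2(s-\sigma)\,d\sigma .
\end{equation}
Set $c_1=(1+\gamma)/2$ and $\kappa=(1-c_1)/2\pi$, and suppose that $0\le c\le c_1$. On the upper edge we then have $\Im F=(1-kn_2)/|f'|\ge(1-c_1)/2w$. We use \eqref{harnack} and $\int e^{-|s|}\sech^2s\,ds=\pi-2>1$ to obtain $F'\ge\kappa/w$ on $\R$. Since $F(0)=0$, it follows that
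\begin{equation}\label{drift}
sF(s)\ge0\ \text{ for all }s,\qquad w|F|\ge\kappa/2\ \text{ for }|s|\ge1 .
\end{equation}

\begin{lemma}\label{evolution}
Let $\phi$ be symmetric with $\phi f'\in\B$. Then
\begin{equation}\label{evol}
\langle\phi f',\dot f'\rangle+\pi\int\phi\dot f'\,d\nu=\int\A\phi\,d\nu,
\end{equation}
where
\[
\A\phi(\sigma)=-\pi w(\sigma)F(\sigma)\phi'(\sigma)+\int\frac{\phi'(s)-\phi'(\sigma)}{\sinh(s-\sigma)}\,c(s)\,ds .
\]
If $\phi$ is a polynomial in $Z$, the left side of \eqref{evol} is the derivative of $\int\phi\,dm=\langle\phi f',f'\rangle$ in the direction $\dot f$.
\end{lemma}

\begin{proof}
The last statement follows from \eqref{repr}. Both sides of \eqref{evol} are continuous in $\phi\in L^2(\mathbb D)$, so we may assume that $\phi$ is a polynomial. Let $H=\phi\circ f^{-1}$, so that $\langle\phi f',f'\rangle=\Re\int_\Omega H$. The variation of $H$ is $-H_z\dot f$, and the boundary moves with normal velocity $u\cdot n$. The derivative in question is therefore
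\[
\Re\int_\Omega H_z(u-\dot f)=\Re\int_\Omega H_z\,(v-f'F-ik).
\]
The first term is $\int_\Omega\nabla\Re H\cdot\nabla A$. It vanishes because $A=0$ on $\Sigma$ and $\p_y\Re H=0$ on the wall. By \eqref{repr}, the second term is $-\pi\int\phi'Fw\,d\nu$. The third term is
\[
\frac1\pi\int c(s)\,\Re\int_\St\frac{\phi'(\zeta)}{\sinh(\zeta-s)}\,\overline{f'(\zeta)}\;ds .
\]
Now $d\zeta/\sinh\zeta=dZ/Z$, and $1/Z$ is orthogonal on $\mathbb D$ to all holomorphic functions. After a translation this shows that $\Re\int_\St\overline{f'}/\sinh(\zeta-s)=0$. We may thus replace $\phi'(\zeta)$ by $\phi'(\zeta)-\phi'(s)$. The resulting quotient lies in $\B$, and \eqref{repr} completes the proof.
\end{proof}

\subsection{The maximum principle}

Let $\chi(s)=(1-|s|/N)_+^{3/4}$. We call $c$ \emph{admissible} if
\begin{equation}\label{adm}
0\le c\le c_1\chi\ \text{ on }\R,\qquad -c\coth(N-s)\le c'\le c\coth(N+s)\ \text{ a.e. on }(-N,N).
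\end{equation}

\begin{theorem}\label{maxp}
Let $N$ be large, depending only on $\theta$. Suppose that $\supp\nu\subset[-N,N]$ and that $c$ is admissible. If $\Psi\in\B$ is nonnegative on $[-N,N]$ and vanishes on $\supp\nu$, then $\langle\Psi,\dot f'\rangle\ge0$.
\end{theorem}

\begin{proof}
Take $\phi=\Psi/f'$ in \eqref{evol}. The second term on the left vanishes, so it suffices to show that $\A\phi(\sigma)\ge0$ for $\sigma\in\supp\nu$. If $|\sigma|<N$, then $\phi(\sigma)=\phi'(\sigma)=0$. Integration by parts gives
\begin{equation}\label{jump}
\A\phi(\sigma)=\int_{-N}^N\phi(s)\,\frac{c(s)\cosh(s-\sigma)-c'(s)\sinh(s-\sigma)}{\sinh^2(s-\sigma)}\,ds .
\end{equation}
The numerator is nonnegative by \eqref{adm}, since $-(N-s)\le s-\sigma\le N+s$.

If $\sigma=N$, then $\phi(N)=0$ and $\phi'(N)\le0$. The same computation is valid because $c\le\chi$, and it adds to the right side of \eqref{jump} the term
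\[
|\phi'(N)|\Big(\pi w(N)F(N)-\int\frac{c(s)\,ds}{\sinh(N-s)}\Big).
\]
By \eqref{drift} the bracket is at least $\pi\kappa/2-CN^{-3/4}$, which is positive for large $N$. The case $\sigma=-N$ is symmetric.
\end{proof}

\section{Basic estimates}\label{sec:basic}

\subsection{Shape estimates}

Let $M=|\Omega_0|$ and $J=\int\cosh(as)\,dm$. A bound on $J$ keeps the area from splitting into parts that are conformally far apart.

\begin{lemma}\label{moment}
There is $a_0(\theta)\in(0,1/2]$ with the following property. If $0<a\le a_0$, the drop is regular, $|\Omega|\le2M$ and $0\le c\le c_1$, then
\[
\int\A(\cosh as)\,d\nu\le C_1-J/C_1,\qquad C_1=C_1(\theta,a,M).
\]
\end{lemma}

\begin{proof}
We have $|\sinh as-\sinh a\sigma|\le a|s-\sigma|e^{|s-\sigma|/2}\cosh a\sigma$. Thus the integral term in $\A(\cosh as)(\sigma)$ is at most $C_0a^2\cosh a\sigma$, with $C_0$ absolute. By \eqref{drift}, the drift term is nonpositive, and it is at most $-\kappa a\cosh a\sigma$ when $|\sigma|\ge1/a$. For $a\le\kappa/2C_0$ we get
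\[
\A(\cosh as)(\sigma)\le-\tfrac12\kappa a\cosh a\sigma+2\kappa a\mathbf 1_{\{|\sigma|\le1/a\}} .
\]
By \eqref{unit}, each unit interval has $\nu$-measure at most $\sqrt{2M}$. Hence $w\le C\sqrt M$ and $J\le C\sqrt M\int\cosh(as)\,d\nu$, and the claim follows.
\end{proof}

Fix $a=\min(a_0,b)$. The initial drop has a finite moment $J_0$. Set $J_*=1+\max(J_0,C_1^2)$, and let $\OO$ be the set of Pick drops with $M/2\le|\Omega|\le2M$ and $J\le2J_*$. From now on $C$ depends only on $\theta$, $M$, $a$ and $J_*$. On $\OO$ we have
\begin{equation}\label{shape}
\nu([j,j+1])\le Ce^{-a|j|/2},\qquad C^{-1}e^{-|s|}\le w\le Ce^{-a|s|/2},\qquad p'\ge C^{-1}e^{-2|s|}.
\end{equation}
Indeed, the upper bounds follow from \eqref{unit}. Since $|\Omega|\le C\nu(\R)^2$, they imply that a fixed interval has $\nu$-measure at least $1/C$, and this gives the lower bounds.

Measures that obey \eqref{shape} form a tight family. Narrow convergence within it implies that $f'$ converges locally uniformly on $\overline\St$, under the common bound $|f'|\le Ce^{-a|s|/2}$. Thus $|\Sigma|$, $L$, $R$, $\int s\,d\nu$ and $\mathbf 1_\Omega\in L^1$ are continuous functions of $(x_0,\nu)$ on such a family.

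\subsection{Slip velocity estimates}

The constant in the next estimate does not depend on the shape of the drop.

\begin{theorem}\label{slip}
Let the drop be regular, let $u$ solve \eqref{stokes}, and put $Q=1+\nm c_{L^\infty}+\nm{c'}_{L^2}$. Then, with an absolute constant $C$,
\[
|u_1(s)-u_1(0)|\le CQ(1+|s|).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: An integral equation for $X'$.} Test \eqref{stokes} with a symmetric holomorphic field $\varphi$, and let $g=\varphi'$. Then $e:\nabla\varphi=0$ and $-P\dv\varphi=\Re(\xi_z\bar\varphi_z+\xi_z\varphi_z)$. We insert $\xi=X-ik$ and apply \eqref{repr} to $X'g/f'$. With $\tilde\nu=\nu/w$, the result is
\begin{equation}\label{berg}
\langle X',g\rangle+\pi\int X'g\,d\tilde\nu=\int_\R cg-\int_{\R+i\pi/2}\frac{\Re(g\overline{f'})}{|f'|}+\Re\int_\St ik'\Big(\bar g+g\,\frac{\overline{f'}}{f'}\Big).
\end{equation}
If $|g|\le Ce^{-|s-s_0|}$, the right side is bounded by $CQ$, thanks to \eqref{kbound}. The choice $g=K(\cdot-s_0)$ yields
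\begin{equation}\label{inteq}
X'+K*(X'\tilde\nu)=G\quad\text{on }\R,\qquad |G|\le CQ .
\end{equation}

\emph{Step 2: Uniform inversion.} Let $\varrho(s)=e^{-\delta|s-s_0|}$ and $\psi=\varrho X'$. Integrate \eqref{inteq} against $\varrho^2X'\,d\tilde\nu$ and symmetrize:
\[
\int\psi^2d\tilde\nu+\iint K(s-\sigma)\cosh\Big(\log\frac{\varrho(s)}{\varrho(\sigma)}\Big)\psi(s)\psi(\sigma)\,d\tilde\nu\,d\tilde\nu=\int\varrho G\psi\,d\tilde\nu .
\]
The kernel $K$ is positive definite by \eqref{repr}. For $\delta\le1/4$, the kernel in the double integral differs from $K$ by at most $C\delta^2e^{-|s-\sigma|/2}$. By \eqref{unit} and Schur's test, this difference has norm at most $1/2$ on $L^2(\tilde\nu)$ for a small absolute $\delta$. Hence $\nm\psi_{L^2(\tilde\nu)}\le CQ$, and so $\int e^{-|s-s_0|}|X'|\,d\tilde\nu\le CQ$.

Now let $\zeta_0=s_0+ir_0$ with $|r_0|\le\pi/4$. In \eqref{berg} take $g=K(\cdot-\zeta_0)+K(\cdot-\bar\zeta_0)$, and then $g=iK(\cdot-\zeta_0)-iK(\cdot-\bar\zeta_0)$. The first term of \eqref{berg} reproduces the real and imaginary parts of $X'(\zeta_0)$. Thus $|X'(\zeta_0)|\le CQ$, and therefore $|\xi'|\le CQ$ on $\R+i\pi/4$.

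\emph{Step 3: The velocity on the wall.} Put $\Gamma=\bar v+\Re\xi-iy\xi_z$. It is holomorphic, because $\bar\p\bar v=P$ and $\bar\p(\Re\xi-iy\xi_z)=\Re\xi_z=-P$. Since $|k'|\le CQr^{-1/2}$, the term $y\xi_z$ tends to zero at the wall, and $\Gamma=u_1-ic$ there. So $\Phi=\Gamma+ik$ is symmetric and bounded, with
\[
\Phi=u_1-\Im k\ \text{ on }\R,\qquad \Im\Phi=k-n_2-\Re(Y\xi'/f')\ \text{ on }\R+i\pi/2 .
\]
Here $Y(\zeta)=i\int d\nu(\sigma)/\sinh(\zeta-\sigma)$ is holomorphic in $\St$ and equals $h$ on the upper edge.

We apply \eqref{schwarz}. The contribution of $k-n_2$ is at most $CQ$. The remaining contribution is the real part of $\pi^{-1}\int Y\xi'/(f'\sinh^2(\zeta-s))\,d\zeta$, and we move this contour to $\R+i\pi/4$. There $|Y|\le Cw\le C|f'|$ by \eqref{harnack}, and $|\xi'|\le CQ$. Hence $|\Phi'|\le CQ$ on $\R$, and \eqref{kbound} finishes the proof.
\end{proof}

\subsection{Pressure estimates}

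\begin{lemma}\label{pressure}
For a regular drop, the solution of \eqref{stokes} satisfies
\[
\nm e^2+2\nm P^2=\nm{\nabla v}^2\le C\big(1+\nm e^2+\nm{c'}_{L^1}+\nm{c'}_{L^2}^2\big).
\]
\end{lemma}

\begin{proof}
Since $\nabla v=e+PI$ and $e$ is traceless,
\begin{equation}\label{det}
|\nabla v|^2=|e|^2+2P^2,\qquad\det\nabla v=P^2-\tfrac12|e|^2 .
\end{equation}
Hence $\nm{\nabla v}^2=2\nm e^2+2\oint v_1\,dv_2$. The free surface contributes $\int n_1\,dn_2=\pi/2$ to the last integral. The wall contributes $\int v_1c'\,ds$, where $|v_1|\le1+d_v$. Now use \eqref{dpsi} and Young's inequality.
\end{proof}

\section{Nonlinear estimates for the approximate problem}\label{sec:approx}

\subsection{The cutoff}

Let $q(s)=|\Omega|^{-1}\int_{-\infty}^shp'$ be the fraction of the area that lies to the left of the line $x=p(s)$. By \eqref{harnack} we have $|q''|\le3q'$. Thus $q'\le3\min(q,1-q)\le6q(1-q)$. For small $\eps>0$ put
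\[
\eta=\big(4q(1-q)\big)^\eps,\qquad\omega=\eta\chi .
\]
Then $|\eta'|\le6\eps\eta$ and $\nm{\eta'}_{L^1}=2$. On $\OO$, it follows from this and \eqref{shape} that
\begin{equation}\label{eta}
\nm{\eta'}_{L^2}^2\le12\eps,\qquad C^{-\eps}e^{-3\eps|s|}\le\eta\le\min\big(1,Ce^{-\eps a|s|}\big).
\end{equation}
Also $\nm{\chi'}_{L^1}=2$ and $\nm{\chi'}_{L^2}^2=9/(4N)$. We may therefore fix $N=N(\eps)\ge1/\eps$ so large that
\begin{equation}\label{N}
\int(1+|s|)e^{-\eps a|s|}\big(1-\chi+|\chi'|\big)\,ds\le\sqrt\eps .
\end{equation}

For a drop in $\OO$ with $\supp\nu\subset[-N,N]$, we replace \eqref{weak} by
\begin{equation}\label{approx}
\int_\Omega(e-PI):\nabla\varphi+\beta\int_{\Sigma_b}\omega u_1\varphi_1+\int_\Sigma T\cdot\p_T\varphi=\gamma\int_{\Sigma_b}\omega\,\p_x\varphi_1,\qquad\int_{\Sigma_b}\omega u_1=0 .
\end{equation}
The Lax--Milgram lemma gives a unique divergence-free solution tangent to the wall. It solves \eqref{stokes} with
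\[
c(s)=\gamma\omega(s)+\beta\int_{-\infty}^s\omega u_1w\,d\sigma ,
\]
which belongs to $H^1$ and is supported in $[-N,N]$.

\begin{lemma}\label{admissible}
There is $\beta_0>0$, depending only on $\theta,M,a,J_*$, such that for $\beta\le\beta_0$ and small $\eps$ this tension is admissible, and
\begin{equation}\label{u1}
|u_1(s)|\le C(1+|s|),\qquad\nm{c'}_{L^1}+\nm{c'}_{L^2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\sup|u_1(s)|/(1+|s|)$, which is finite. By \eqref{shape}, $Q\le C(1+\beta U)$. We have $\int\omega u_1w\,ds=0$ and $\int\omega w\,ds\ge1/C$. Theorem \ref{slip} then gives $|u_1(0)|\le CQ$, and so $U\le C(1+\beta U)$. For small $\beta_0$ this proves \eqref{u1}.

Let $s\ge0$; the other case is symmetric. If $\eps\le a/24$, then $\omega(\sigma)\le\omega(s)e^{a\sigma/4}$ for $\sigma\ge s$. Since $c-\gamma\omega=-\beta\int_s^\infty\omega u_1w$, we obtain
\[
|c-\gamma\omega|+|c'-\gamma\omega'|\le C\beta\omega .
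\]
Arrange that $C\beta_0\le\min(\gamma/20,(1-\gamma)/2)$ and $6\eps\le1/20$. Then $\frac9{10}\gamma\omega\le c\le c_1\chi$. Using $\chi'/\chi=-3/(4(N-s))$, we find on $(0,N)$ that
\[
-\frac{5c}{6(N-s)}-\frac c9\le c'\le\frac c9 .
\]
This implies \eqref{adm}, because $\coth l\ge\max(1,1/l)$ for $l>0$.
\end{proof}

\subsection{Construction of the approximate flow}

Restrict $\nu_0$ to $[-N,N]$, and multiply it by the constant that restores the area $M$. As $\eps\to0$ these data converge to $\Omega_0$, and their moments converge to $J_0<J_*$. The next proof is a form of Nagumo's invariance argument \cite{Nag}.

\begin{theorem}\label{flow}
For $\beta\le\beta_0$ and small $\eps$, the equation $\p_tf=\dot f$ defined by \eqref{approx} and \eqref{fdot} has a global solution with these data. It is $C^1$ in time with values in $C^\infty(\overline{\mathbb D})$. For all $t$ it is a Pick drop with $\supp\nu\subset[-N,N]$, $|\Omega|=M$ and $J\le J_*$.
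\end{theorem}

\begin{proof}
Let $\K=\{K*\nu:\nu\ge0,\ \supp\nu\subset[-N,N]\}$. This is a closed convex cone in $\B$, and its bounded subsets are precompact. On $\K$, convergence in $\B$ is equivalent to narrow convergence of $\nu$, and it implies convergence of $f-x_0$ in $C^\infty(\overline{\mathbb D})$.

Pulled back to the half-disc, \eqref{approx} is a well-posed mixed problem whose coefficients and data depend continuously on $\nu$. Thus $u$, $\xi$ and $c$ depend continuously on $\nu$ in $H^1$. Elliptic estimates near $\overline\Sigma$ bound $\dot f$ in every $C^j(\overline{\mathbb D})$. So $\nu\mapsto\dot f$ is continuous on $\K\cap\OO$, with values in $C^\infty(\overline{\mathbb D})$. It does not depend on $x_0$.

Let $\vartheta:\K\to[0,1]$ be continuous, supported in $\OO$, and equal to $1$ where $|\Omega|=M$ and $J\le J_*$. Set $\mathcal V(f')=\vartheta\dot f'$, and let $\Pi:\B\to\K$ be the nearest-point projection. The field $\mathcal V\circ\Pi$ is continuous and has precompact range. By Peano's theorem for such fields, $\p_tg=\mathcal V(\Pi g)$ has a global solution with the given data.

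The function $\Psi=\Pi g-g$ has nonnegative inner product with every element of $\K$, and it is orthogonal to $\Pi g$. By \eqref{repr}, it is nonnegative on $[-N,N]$ and vanishes on the support of the measure of $\Pi g$. Theorem \ref{maxp} and Lemma \ref{admissible} give
\[
\frac{d}{dt}\frac12\operatorname{dist}(g,\K)^2=-\langle\Psi,\mathcal V(\Pi g)\rangle\le0 .
\]
Hence $g$ stays in $\K$, and we write $g=f'$.

By Lemma \ref{evolution}, $\frac d{dt}\int\phi\,dm=\vartheta\int\A\phi\,d\nu$ for polynomials $\phi$ in $Z$. By approximation the same holds for $\phi=\cosh a\zeta$. The choice $\phi=1$ shows that the area is constant, and Lemma \ref{moment} shows that $J\le J_*$. Thus $\vartheta\equiv1$ along the solution. Finally, we recover $f(t,0)$ by integrating $\dot f(0)$ in time.
\end{proof}

\subsection{Energy estimate}

The cutoff $\eta$ is attached to the fluid, because it is a function of the area fraction. This is the reason why the approximate flow almost dissipates the energy.

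\begin{lemma}\label{energy}
Let $\ell=\int\eta p'\,ds$. The solution of Theorem \ref{flow} satisfies
\[
\frac d{dt}\big(|\Sigma|-\gamma\ell\big)+(1-C\sqrt\eps)\nm e^2+\beta\int_{\Sigma_b}\omega u_1^2\le C\sqrt\eps .
\]
\end{lemma}

\begin{proof}
We have $\frac d{dt}|\Sigma|=\int_\Sigma\mathcal Hu\cdot n$. Testing \eqref{approx} with $u$ gives
\[
\frac d{dt}|\Sigma|+\nm e^2+\beta\int_{\Sigma_b}\omega u_1^2=-\gamma\int\omega'u_1\,ds .
\]
Let $\bar u(s)$ be the mean of $u_1$ over the vertical section $x=p(s)$. The vertical line that cuts off a fixed fraction $q$ of the area moves with velocity $\bar u$. Writing $\ell=-\int_0^1p\,\frac{d\eta}{dq}\,dq$, we get $\frac d{dt}\ell=-\int\eta'\bar u\,ds$. It remains to bound
\[
\int\eta'(\bar u-u_1)\,ds+\int(\eta-\omega)'u_1\,ds .
\]
The second integral is at most $C\sqrt\eps$ by \eqref{eta}, \eqref{N} and \eqref{u1}.

For the first integral, note that the flux through the vertical section equals the flux through the curve $r\mapsto f(s+ir)$. Hence
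\[
h(s)\big(\bar u(s)-u_1(s)\big)=\int_0^{\pi/2}\big(u(s+ir)-u(s)\big)\cdot f'(s+ir)\,dr .
\]
By \eqref{harnack}, $|\bar u-u_1|\le\pi d_u$. So the first integral is at most $C\sqrt\eps\nm e$, by \eqref{dpsi}, \eqref{eta} and Lemma \ref{korn}.
\end{proof}

\section{Existence and decay}\label{sec:gwp}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: Compactness.} Fix $t_*<\infty$, and attach the index $\eps$ to the solution of Theorem \ref{flow}. By \eqref{shape}, $|\Sigma_\eps|$ and $\ell_\eps$ are bounded. Lemmas \ref{energy}, \ref{pressure}, \ref{korn} and \ref{poincare}, together with \eqref{u1}, then bound $\nm{u_\eps}$, $\nm{\nabla u_\eps}$ and $\nm{\nabla v_\eps}$ in $L^2(0,t_*)$. The approximate flow satisfies \eqref{kin}. It follows that $x_{0,\eps}$ is bounded on $[0,t_*]$ and that $t\mapsto\mathbf 1_{\Omega_\eps(t)}$ is equicontinuous in $H^{-1}(\R^2)$.

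Translate each $\nu_\eps(t)$ so that $\int s\,d\nu_\eps=0$. The shifts are uniformly bounded, so \eqref{shape}, \eqref{eta} and \eqref{u1} persist with new constants. The centered parameters $(x_0,\nu)$ lie in a compact set on which the map to $\mathbf 1_\Omega\in H^{-1}$ is continuous and injective. They are therefore equicontinuous in time. Along a subsequence they converge, locally uniformly in $t\in[0,\infty)$, to a continuous family of Pick drops with $\Omega(0)=\Omega_0$ that obey \eqref{shape}.

By \eqref{shape}, $h(s)\ge C^{-1}e^{-|s|}$ and $\min(p(s)-L,R-p(s))\le Ce^{-a|s|/2}$. This proves item (1), with $\alpha=2/a$.

\emph{Step 2: The limit equations.} The pullbacks of $u_\eps$ and $v_\eps$ have gradients bounded in $L^2((0,t_*)\times\St)$. They satisfy \eqref{u1} on the lower edge and $|v_\eps|=1$ on the upper edge. Along a subsequence they converge weakly in $L^2_tH^1$ on bounded parts of the strip, to limits $u$ and $v$. On these parts $f_\eps'$ converges uniformly and stays away from zero, and $\omega_\eps\to1$ uniformly.

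Linear relations therefore pass to the limit. For almost every $t$ we have $\dv u=0$ and $\nabla v=e+PI$ for some $P\in L^2$. Moreover $v=n$ on $\Sigma$, and on the wall
\begin{equation}\label{limit}
u_2=0,\qquad|u_1|\le C(1+|s|),\qquad\int_{\Sigma_b}u_1=0,\qquad v_2=c:=\gamma+\beta\int_L^xu_1 .
\end{equation}
Integrate \eqref{approx} against a function of time. By \eqref{shape}, the region $|s|>S$ contributes uniformly little to each of its terms, and to \eqref{kin}, as $S\to\infty$. Hence the limit satisfies \eqref{weak} and \eqref{kin}, and it is a global solution.

For every $t$ we have $|\Sigma_\eps|-\gamma\ell_\eps\to E$. Lemma \ref{energy} and lower semicontinuity give the energy inequality in item (3). Away from the contact points, \eqref{weak} is the Stokes system with a traction condition on an analytic curve and a Navier condition on a line. Elliptic regularity gives the first assertion of item (2).

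\emph{Step 3: Young's law.} Fix a time at which $\nabla v\in L^2$ and the relations of Step 2 hold. Then $|n_2-c|\le d_v$, and $c-\gamma$ decays exponentially in $s$ by \eqref{limit} and \eqref{shape}. So $n_2-\gamma\in L^2(ds)$.

Let $|s_j|\to\infty$. The functions $f'(s_j+\cdot)/w(s_j)$ are locally bounded on $|\Im\zeta|<\pi$. A subsequence converges to a holomorphic function $g$ with $g(0)=1$. On the upper edge, $n_2=\Re f'/|f'|$ implies that $\Re g=\gamma|g|$. Since $|p''|\le2p'$, the function $\Re g$ on that edge is either identically zero or everywhere positive. The first alternative would force $g\equiv0$, because $\gamma>0$. Thus $g(i\pi/2)\ne0$ and $n_2(s_j)\to\gamma$.

This shows that $n_2\to\cos\theta$ at both ends, and so $n_1$ has limits of modulus $\sin\theta$. Their signs are fixed by $h>0$ and $h\to0$. Hence $n\to(\pm\sin\theta,\cos\theta)$ as $s\to\pm\infty$, which completes item (2).

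\emph{Step 4: The dissipation controls the energy.} At the same time $t$, integrate $\det\nabla v$ over $\{|s|<S\}$ and write the result as $\oint v_1\,dv_2$. The two sides $s=\pm S$ contribute at most $(1+d_v)d_v$ each, which tends to zero along a sequence $S\to\infty$. By Step 3, the upper edge contributes
\[
\int_{\pi/2-\theta}^{\pi/2+\theta}\cos^2\tau\,d\tau=W
\]
in the limit. Together with \eqref{det} and \eqref{limit}, this gives the first of the identities
\[
\nm P^2-\tfrac12\nm e^2=W+\beta\int_{\Sigma_b}v_1u_1,\qquad 2\int_\Omega P=E+\beta\int_{\Sigma_b}xu_1 .
\]
The second is \eqref{weak} with $\varphi=z$. Since $P_0^2M=W$ and $P_0E_*=2W$, they combine into
\begin{equation}\label{loj}
P_0(E-E_*)+\nm{P-P_0}^2=\tfrac12\nm e^2+\beta\int_{\Sigma_b}(v_1-P_0x)u_1 .
\end{equation}

We have $\int_{\Sigma_b}u_1=0$ and $\nabla(v-P_0z)=e+(P-P_0)I$. By Lemma \ref{poincare}, the last term of \eqref{loj} is at most
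\[
C\sqrt{\beta D}\,\big(\nm e+\nm{P-P_0}\big)\le\nm{P-P_0}^2+C(\sqrt\beta+\beta)D .
\]
After decreasing $\beta_0$, we conclude that $P_0(E-E_*)\le D$ for almost every $t$.

\emph{Step 5: Convergence.} The energy is continuous in time. The energy inequality and Step 4 give $E(t)-E_*\le e^{-P_0t}(E(0)-E_*)$, and also $\int_t^\infty D\le Ce^{-P_0t}$. Lemmas \ref{korn} and \ref{poincare} give $\nm u^2\le CD$. So \eqref{kin} implies, for $t_2>t_1$, that
\[
\Big|\int_{\Omega(t_2)}\psi-\int_{\Omega(t_1)}\psi\Big|\le Ce^{-P_0t_1/2}\nm{\nabla\psi}_{L^2(\R^2)} .
\]
The drops therefore stay in a bounded set, and their perimeters are bounded. Mollifying at the scale $\delta$, we obtain $|\Omega(t_2)\,\triangle\,\Omega(t_1)|\le C\delta+C\delta^{-1}e^{-P_0t_1/2}$. Take $\delta=e^{-P_0t_1/4}$. Then $\Omega(t)$ converges at the stated rate. By \eqref{shape}, the limit is a Pick drop with area $M$ and energy $E_*$, so it is an equilibrium cap.
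\end{proof}

\appendix

\section{Analysis tools}

The first lemma uses the classical link between Korn's inequality and Friedrichs' inequality for conjugate harmonic functions; see \cite{HP}.

\begin{lemma}\label{korn}
Let $\Omega$ be any Pick drop. If $\nabla u\in L^2(\Omega)$, $\dv u=0$ and $u_2=0$ on $\Sigma_b$, then $\nm{\nabla u}^2\le3\nm{e(u)}^2$.
\end{lemma}

\begin{proof}
We first claim that $\Re\int_\St g^2\,\overline{f'}/f'\ge0$ for every $g\in\B$. If the drop is regular and $g$ is the derivative of a polynomial in $Z$, the integral equals $\pi\int g^2\,d\nu/w$ by \eqref{repr}. The general case follows by density and dominated convergence, since $|\overline{f'}/f'|=1$. Consequently $\nm{\Im G}\le\nm{\Re G}$ for every symmetric holomorphic $G\in L^2(\Omega)$.

Reflect $u$ across the wall. Let $\tilde u$ be the Cauchy transform of $\bar\p u$, extended by zero outside the doubled drop. The Beurling transform is an isometry, so $\nm{\p\tilde u}\le\nm{\bar\p u}$. The function $G=\p u-\p\tilde u$ is holomorphic and symmetric. Since $\Re\p u=\frac12\dv u=0$, we have $\Re G=-\Re\p\tilde u$. Hence
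\[
\nm{\p u}\le\nm{\Im\p\tilde u}+\nm{\Re\p\tilde u}\le\sqrt2\,\nm{\bar\p u}.
\]
Finally, $|\nabla u|^2=2|\p u|^2+2|\bar\p u|^2$ and $|e|^2=2|\bar\p u|^2$.
\end{proof}

\begin{lemma}\label{poincare}
Let $\Omega$ obey \eqref{shape}, let $\nabla\psi\in L^2(\Omega)$, and let $\psi_b$ be the mean of $\psi$ on $\Sigma_b$. Then
\[
\int_{\Sigma_b}|\psi-\psi_b|^2+\int_\Omega|\psi-\psi_b|^2\le C\nm{\nabla\psi}^2 .
\]
\end{lemma}

\begin{proof}
Let $\psi_j$ be the mean of the pullback of $\psi$ over the box $(j,j+1)\times(0,\pi/2)$. Then $|\psi_j-\psi_0|^2\le C|j|\nm{\nabla\psi}^2$. Apply the Poincar\'e and trace inequalities on each box, and sum with the weights $|f'|^2$ and $w$. These weights decay exponentially, so we get the inequality with $\psi_0$ in place of $\psi_b$. Its boundary part then bounds $|\psi_b-\psi_0|$, because $R-L\ge1/C$.
\end{proof}

\end{document}
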